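# Five- and six-loop integrated negative geometries in ABJM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrating all loop variables but one in the logarithm of the four-point ABJM amplitude gives an infrared-finite function of one cross-ratio, known so far up to four loops. We compute it analytically at five and six loops, including all negative geometries with cycles. The nodes of one colour can be summed to all orders, after which only two double discontinuities remain to be calculated. Both new functions have transcendental weight four and are negative throughout the Euclidean region. They give $49\pi^4/30$ for the six-loop cusp anomalous dimension, in agreement with integrability and with the conjectured interpolating function $h(\lambda)$ at order $\lambda^5$.

## 1 Introduction

The Amplituhedron [1] describes planar loop integrands as canonical forms of geometric regions. It has a three-dimensional counterpart [2–4], proposed to give the integrands of the ABJM theory [5]. The logarithm of the amplitude is a sum over connected *negative geometries* [6], which in ABJM are labelled by bipartite graphs [2]. If one loop variable is frozen, the remaining integrations are infrared finite, and the result determines the cusp anomalous dimension $\Gamma_{\rm cusp}$.

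These integrations were carried out for $L\le3$ loops in [7,8]. The case $L=4$ was solved by Lagares and Zhang [9] and independently by Li [10], who also studied longer ladders. Integrands are available at five loops [2] and six loops [11], and the three-loop six-point amplitude has recently been integrated [12]. To our knowledge, the complete four-point result has not been integrated beyond $L=4$.

The six-loop order is of particular interest. Integrability expresses $\Gamma_{\rm cusp}$ through an interpolating function $h(\lambda)$ [13], whose exact form was conjectured in [14]. Feynman diagrams confirm this conjecture through order $\lambda^3$ [15]. As pointed out in [9], the $L=6$ negative geometries would test the next order.

In this paper we obtain the complete $L=5$ and $L=6$ functions, given in (3.21) and (3.22), and find
$$\Gamma_{\rm cusp}=\lambda^2-\pi^2\lambda^4+\frac{49\pi^4}{30}\lambda^6+\dots \tag{1.1}$$
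We also establish at these orders the weight and sign patterns conjectured in [9].

We do not integrate graph by graph. We first sum over all nodes of one colour, as in the Widom–Rowlinson model [16]. For this we use the vertex formula of [4] and a decomposition into triangulations close to that of [17]. We then reconstruct the result from its double discontinuity, an idea borrowed from conformal field theory [18].

The derivation is at the level of rigour usual in multi-loop calculations. Besides the identification of the canonical form with the ABJM integrand, it uses two standard tools that we do not prove: the factorization of canonical forms over chambers [3,4], and collinear power counting. We derive the forms we need from the geometry, and have not compared them term by term with those of [2,11]. Integrability is never used as input, and the method reproduces the known $L=4$ result.

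Section 2 fixes notation and recalls the results for $L\le4$. Section 3 contains the computation, and Section 4 the properties of the new functions. We extract $\Gamma_{\rm cusp}$ in Section 5 and conclude in Section 6. Two appendices treat the special functions and an Euler sum.

## 2 Negative geometries of the ABJM theory

### 2.1 The geometry in lightcone coordinates

Let $x_1,\dots,x_4$ be the external dual points and $x\equiv x_5$ the frozen loop variable. We define
$$S=\frac{X_{15}^2X_{35}^2}{X_{13}^2},\qquad T=\frac{X_{25}^2X_{45}^2}{X_{24}^2},\qquad E=\sqrt{S+T},\qquad z=\frac ST .$$
We send $x_2$ to the origin and $x_4$ to infinity. A loop point is then $y=(A,B,C)$ with $y^2=B^2-AC$, where $A$ and $C$ are its squared distances to $x_1$ and $x_3$. The frozen point has $S=AC$, $T=x^2$ and $B=\pm E$.

The one-loop geometry is $A,B,C,y^2>0$. An edge of a bipartite graph places its white node in the future of its black node, and carries a factor $-1$ [2]. It is convenient to represent $y$ by the quadratic
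$$\Pi_y(t)=-At^2+2Bt-C .$$
Then $y'$ is in the future of $y$ exactly when $\Pi_{y'}\le\Pi_y$ for all real $t$.

We quote results at $B=+E$ and split them into parity-even and parity-odd parts, $W=W^e+W^o$. The value at $B=-E$ is $W|_-=W^e-W^o$. A bar denotes the exchange $S\leftrightarrow T$. We will use
$$R_0=\frac{E}{ST},\qquad R_+=\frac1{S\sqrt T},\qquad R_-=\frac1{T\sqrt S},$$
$$\sinh v=z^{-1/2},\qquad w=\bar v,\qquad \ell=\log(2\sinh v).$$

### 2.2 Integrated results for $L\le4$

Let $\mathcal L_L$ be the $L$-loop integrand of the logarithm of the amplitude. We normalize its integral over $L-1$ loops by
$$\sum_L L\,\lambda^L\int\mathcal L_L=\frac{i\lambda}{2\sqrt\pi}\sum_L\gamma^{L-1}u_L,\qquad \gamma=i\pi\lambda .$$
The parity of $u_L$ is $(-1)^L$. The nonvanishing functions of [9] are
$$\mathcal F_{L-1}=\frac{(i\pi)^L}{2\pi^2L}(ST)^{3/4}u_L\quad(L\text{ even}),\qquad 
\mathcal G_{L-1}=-\frac{2(i\pi)^{L-1}}{L}\frac{u_L}{R_0}\quad(L\text{ odd}). \tag{2.1}$$
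In this notation the results of [7–10] read
$$u_1=R_0,\qquad u_2=R_++R_-,\qquad u_3=R_0+pR_++\bar pR_-,$$
$$u_4=\left(r+\tfrac53\right)R_++\left(\bar r+\tfrac53\right)R_-, \tag{2.2}$$
where
$$p=1+\frac4{\pi^2}\int_0^v\ell\,dv'=\frac23+\frac2{\pi^2}\left[v^2+\mathrm{Li}_2(e^{-2v})\right],\qquad r=\frac23+\frac{2\ell^2}{\pi^2}.$$
The term $\bar pR_-$ comes from the three-node chain frozen at a white end.

## 3 $L=5$ and $L=6$ integrated negative geometries

### 3.1 Summing over the white nodes

Let us give the black and white nodes separate couplings $\gamma_b$ and $\gamma_w$, and colour an isolated node black. Each integrated node carries half its coupling times $\int_y=\frac{i}{2\pi^3}\int dA\,dB\,dC$, with a $+i0$ in every squared distance.

Let $U(\gamma_b,\gamma_w)$ be the sum of all connected graphs with one frozen node, so that $U(\gamma,\gamma)=\sum\gamma^{L-1}u_L$. Let $V$ be the part in which the frozen node is white. Exchanging the colours exchanges $S$ and $T$, so
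$$U(\gamma_b,\gamma_w)=R_0+V(\gamma_b,\gamma_w)+\bar V(\gamma_w,\gamma_b). \tag{3.1}$$

Consider now the sum over all graphs, before taking the logarithm. The black points that are minimal in the causal order form a mutually spacelike set $y_1,\dots,y_k$. Let $J$ be the part of the one-loop geometry that lies in their future. Every other black point moves freely in $J$ and contributes $\Omega(J)$. By inclusion–exclusion, the sum over the edges of a white node gives $-\Omega(J)$. All these nodes therefore exponentiate to
$$\exp\left[-\frac\delta2\int_y\Omega(J)\right],\qquad \delta=\gamma_w-\gamma_b .$$

The boundary of the future of $\{0,y_1,\dots,y_k\}$, closed by a face at infinity, is a sphere with $k+2$ faces. Each lightcone face is star-shaped around its apex. The faces thus meet at $2k$ trivalent vertices, and these are the vertices of $J$. Dually, we get a triangulation of the sphere on the points $0,\infty,y_1,\dots,y_k$.

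Let $c_{ij}$ be the distance between two of these points. The vertex formula of [4] gives
$$\Omega(J)=-\sum_{(ijl)}\frac{c_{ij}c_{jl}c_{li}}{(y-y_i)^2(y-y_j)^2(y-y_l)^2}+\text{parity-odd boxes},$$
where factors involving $\infty$ are omitted. Each triangle integrates to one, and the boxes integrate to zero [19].

Configurations with the same triangulation form a chamber. Its canonical form is rational once the edge lengths are adjoined to the coordinates. The total form is the product of the chamber and fibre forms, summed over the signs $\sigma_{ij}$ of the edge lengths. Each term of this sum is therefore weighted by
$$e^{n\delta},\qquad n=\frac12\sum_{(ijl)}\sigma_{ij}\sigma_{jl}\sigma_{li}.$$
Every edge belongs to two triangles, so the number of negative summands is even. Hence $n\in\{-k,-k+2,\dots,k\}$.

A frozen white node and a frozen non-minimal black node cancel in $U$. Taking the logarithm preserves the range of $n$, and we find
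$$U=\sum_{k\ge1}\gamma_b^{k-1}U_k(\delta),\qquad V=\sum_{k\ge1}\gamma_b^{k}V_k(\delta), \tag{3.2}$$
where $U_k$ and $V_k$ are combinations of $e^{-k\delta},e^{(2-k)\delta},\dots,e^{k\delta}$. For $k=1$ the chamber form is $(B+|y|)/(2ACy^2)$, and the $L\le3$ results fix
$$U_1=R_0\cosh\delta+R_+\sinh\delta,\qquad V_1=R_-(\cosh\delta+\bar p\sinh\delta).$$
We write the coefficients of $e^{k\delta}$ as $2^{1-k}\hat U_k$ and $2^{-k}\hat V_k$, and call their integrands *top forms*. Parity gives
$$\begin{aligned}
U_2&=\text{const}+\hat U_2^e\cosh2\delta+\hat U_2^o\sinh2\delta,\\
V_2&=\text{const}+\tfrac12\hat V_2^o\cosh2\delta+\tfrac12\hat V_2^e\sinh2\delta,\\
U_3&=u_3\cosh\delta+U_3'(0)\sinh\delta+\tfrac12\hat U_3^o(\cosh3\delta-\cosh\delta)+\tfrac12\hat U_3^e(\sinh3\delta-3\sinh\delta).
\end{aligned}\tag{3.3}$$

Two properties of the top forms will be needed.

1. They are linear combinations of the first $k+1$ Taylor coefficients in $\delta$. They therefore have ordinary Feynman parameter representations.
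2. They have poles at $A_jC_j=0$ only for $B_j>0$. Indeed, such a boundary is reached when a vertex $(0,\infty,y_j)$ moves to $t=\infty$ or $t=0$. There $B_j=\sigma_{0j}|y_j|$, and $n=k$ requires $\sigma_{0j}=+1$.

### 3.2 Double discontinuities

The Feynman representation is analytic when the six invariants in $z$ lie in a common half-plane. Thus $W^e$ and $W^o/E$ are analytic for $|\arg z|<3\pi$, with at most power growth. Acting on them at fixed $T$, we define
$$\mathrm{dDisc}\,W=W(z)-\tfrac12W(e^{2\pi i}z)-\tfrac12W(e^{-2\pi i}z).$$

If this vanishes, $W(e^{2\pi i}z)-W(z)$ is single valued. Then $W^e$ and $W^o/E$ are linear in $\log z$, with Laurent polynomials as coefficients. The last loop integration diverges only logarithmically [6,7], so $W$ grows at most like $1/S$ and $1/T$, up to logarithms. The only ambiguities left are
$$(\kappa_0+\kappa_1\log z)R_+\quad\text{and}\quad(\kappa_0'+\kappa_1'\log z)R_0 .$$

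For the top coefficients these ambiguities are fixed by power counting. A $1/S$ singularity comes from a cluster of loop points that contains $x$ and approaches a null ray through $x_1$ or $x_3$, on which the form has a pole. All points of such a ray have the same $B$. By property 2, this cannot happen at $B=-E$. Consequently,
$$\hat U_k|_-\ \text{ and }\ \hat V_k|_-\ \text{ are }o(1/S)\text{ as }S\to0 . \tag{3.4}$$
So the even part of a top coefficient determines the odd part, and conversely, once we know the double discontinuity at $B=-E$.

To compute it, we write a top form with two integrated points as
$$I=\int_{y_1}\int_{y_2}\frac{N}{A_1C_1A_2C_2},$$
with $N$ symmetric in $y_1,y_2$. Let $I_{\pm\pm}$ have the poles $1/(A_j\pm i0)$ and $1/(C_j\pm i0)$. Reversing the first sign multiplies both $X_{15}^2$ and $X_{13}^2$ by $e^{i\pi}$ and leaves $z$ unchanged, and similarly for the second. Reversing both sends $z\to e^{2\pi i}z$. Hence
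$$\mathrm{dDisc}\,I=-\mathrm{Re}\,(I_{++}-I_{+-}-I_{-+}+I_{--}).$$
In this combination the four poles are replaced by
$$(2\pi i)^2\left[\frac{\delta(A_1)}{A_2+i0}+\frac{\delta(A_2)}{A_1-i0}\right]\left[\frac{\delta(C_1)}{C_2-i0}+\frac{\delta(C_2)}{C_1+i0}\right].$$

In the terms with $\delta(A_j)\delta(C_j)$ we have $B_j>0$, so $y_j$ is spacelike from $x$ and from the origin. The other loop integral is then real, with small regulating masses if necessary. Because of the $i$ in $\int_{y_j}$, these terms are imaginary and drop out. The same argument with a single integrated point gives
$$\mathrm{dDisc}\,\hat U_2|_-=0. \tag{3.5}$$

After relabelling, the two other terms are supported on $A_1=C_2=0$. We set $A=C=1$ for the frozen point, so that $E=\coth w$. With $\xi_j=B_j+E$ and $d_j=\xi_j^2-1>0$, the squared distances are
$$D_1\equiv(x-y_1)^2=d_1+C_1,\qquad D_2=d_2+A_2,\qquad D_{12}=(\xi_1-\xi_2)^2+A_2C_1 .$$
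By property 1, $N$ is a real superposition of terms $\varphi(D_{12})/[(D_1+m_1^2)(D_2+m_2^2)]$, where $\varphi$ is singular only on the negative axis. Put $d_j'=d_j+m_j^2$ and $\varphi_0=\varphi((\xi_1-\xi_2)^2)$.

Let $j_\pm$ be the integral over $A_2$ and $C_1$ with the poles $1/[(A_2\pm i0)(C_1\pm i0)]$. The $C_1$ integral in $j_+$ vanishes for $A_2>0$. For $A_2<0$ we close it in the lower half-plane and get
$$j_+=-2\pi i\int_{-\infty}^0\frac{dA_2}{A_2}\,\frac{\varphi_0-\varphi\big((\xi_1-\xi_2)^2-A_2d_1'\big)}{d_1'(d_2'+A_2+i0)},\qquad j_-=j_+-\frac{4\pi^2\varphi_0}{d_1'd_2'} .$$
The real part of $j_+$ comes from the pole at $A_2=-d_2'$, and $\varphi_0$ cancels in the sum:
$$\mathrm{Re}\,(j_++j_-)=-\frac{4\pi^2}{d_1'd_2'}\,\varphi\big((\xi_1-\xi_2)^2+d_1'd_2'\big).$$
Restoring the superposition, we obtain
$$\mathrm{dDisc}\,I|_-=\frac4{\pi^2}\int_E^\infty d\xi_1d\xi_2\oint\frac{dD_1}{2\pi i}\oint\frac{dD_2}{2\pi i}\;\omega . \tag{3.6}$$
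Here $\omega=N/(A_2C_1)$ is the residue of the form at $A_1=C_2=0$, and the contours encircle the negative axes. For both $\hat V_2$ and $\hat U_3$ there is an additional symmetry factor $1/2$.

### 3.3 Canonical forms on the cut

We write $c_j=\sqrt{D_j}$ and $c=\sqrt{D_{12}}$. The boundary $A_1=C_2=0$ requires the adjacent triangles $(0,\infty,y_1)$ and $(0,\infty,y_2)$.

For $\hat U_3$, the point $x$ must be joined to both $y_1$ and $y_2$. All other chambers, and the disconnected terms, are rational in $D_1$ or $D_2$. Their spurious poles, where four lightcones meet, miss the contour. To see this, note that a triple intersection of $x$, $y_j$ and one of $0,\infty$ is complex when $D_j<0$, whereas those not involving $x$ are real.

It remains to choose a diagonal in each of the quadrilaterals $(0,y_1,x,y_2)$ and $(\infty,y_1,x,y_2)$. This gives four chambers:

| Chamber | Diagonals |
|---|---|
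| I | $(x0)$ and $(x\infty)$ |
| II | $(y_1y_2)$ and $(x\infty)$ |
| II′ | $(x0)$ and $(y_1y_2)$ |
| III | $(y_1y_2)$ twice |

In each case the top form is obtained by taking all lengths positive. The inversion $y\to y/y^2$ exchanges II and II′ and preserves the contour, so these two contribute equally.

**Chamber I.** Let $a=|x|$ and $k_0=(B-a)/(B+a)$. The vertices $(x,y_j,\infty)$ and $(x,y_j,0)$ are located by the positive coordinates
$$\chi_j=\frac{a-B_j+c_j}{a+B_j-c_j},\qquad \chi_j'=\frac{B_j-a+c_j}{a+B_j-c_j}.$$
They are correctly ordered when $\chi_1\chi_2>k_0$ and $\chi_1'\chi_2'>k_0$. The form is therefore proportional to
$$\frac{d\chi_1d\chi_1'd\chi_2d\chi_2'}{(\chi_1\chi_2-k_0)(\chi_1'\chi_2'-k_0)} .$$
For $B<0$ we have $k_0>1$, while $|\chi_j|,|\chi_j'|\le1$ for $\mathrm{Re}\,c_j\le0$. Closing the $c_1$ contour to the left shows that this chamber does not contribute.

**Chambers II and III.** The pair $y_1,y_2$ fills the simplicial cone $|B_1-B_2|<c<B_1+B_2$, $C_1>0$, whose form is
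$$\omega_{12}=\frac{2}{c\,A_2C_1(B_1+B_2-c)} .$$
To describe $x$, choose a Lorentz frame in which $\Pi_{y_1}-\Pi_{y_2}=2ct$ and $\Pi_x-\Pi_{y_2}=-\alpha t^2+\dots$. Then $d^3x=(2c_1c_2/c)\,dc_1dc_2\,d\alpha/\alpha$. Define
$$s_0=c_1+c_2-c,\qquad s_1=c+c_2-c_1,\qquad s_2=c+c_1-c_2 .$$

Three edges leave the vertex $(y_1,y_2,\infty)$. We parametrize $(y_1\infty)$ and $(y_2\infty)$ by $|t|$, and $(y_1y_2)$ by the $C$ component relative to $y_2$. The lightcone of $x$ meets these edges at
$$\tau_1=\frac{s_0s_1}{2c\alpha},\qquad\tau_2=\frac{s_0s_2}{2c\alpha},\qquad\tau_3=\frac{s_1s_2}{4\alpha}.$$
It meets the last one again at $\tau_3'=[c^2-(c_1+c_2)^2]/4\alpha$.

Let $\tau_i^*$ be the far ends of the edges. Chamber II is the box $0<\tau_i<\tau_i^*$. Chamber III is $0<\tau_3'<\tau_3<\tau_3^*$ with $c_1/c_2>0$. Therefore
$$\omega_{\rm II}=\frac{2c^2\,\omega_{12}}{c_1c_2s_0s_1s_2\prod_i(1-\tau_i/\tau_i^*)},\qquad
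\omega_{\rm III}=\frac{c^3\,\omega_{12}}{c_1^2c_2^2\,[c^2-(c_1+c_2)^2]\,(1-\tau_3/\tau_3^*)} .$$

To express these in the variables of (3.6), we set $\rho_j^\pm=\xi_j\pm c_j$ and
$$e^{i\theta}=\frac{c-c_1-c_2}{\rho_1^-\rho_2^--1},\qquad \varrho=c-\xi_1-\xi_2+2\cos\theta .$$
The expression for $D_{12}$ implies
$$(e^{i\theta}\rho_1^--1)(e^{i\theta}\rho_2^--1)=(\rho_1^+-e^{i\theta})(\rho_2^+-e^{i\theta})=e^{i\theta}\varrho .$$
The root of $\Pi_{y_1}-\Pi_{y_2}$ that was sent to infinity above is
$$t_*=\frac{B_2-B_1-c}{A_2}=\frac{e^{i\theta}\rho_1^--1}{\rho_2^+-e^{i\theta}} .$$
The ratios $\tau_i/\tau_i^*$ are cross-ratios, given by
$$1-\frac{\tau_1}{\tau_1^*}=\frac{-2c}{A_2(t_*+\rho_1^-)},\qquad 1-\frac{\tau_2}{\tau_2^*}=\frac{-2c}{C_1(1/t_*+\rho_2^-)},$$
$$\frac{\tau_3}{\tau_3^*}=\frac{-t_*s_1s_2}{(t_*+\rho_1^-)(t_*+\rho_1^+)(B_1+B_2-c)}=\frac{-\varrho}{B_1+B_2-c}.$$
The product of the first two is $4c^2e^{i\theta}\varrho/(A_2C_1s_1s_2)$. We arrive at
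$$\omega_{\rm II}=\frac{e^{-i\theta}}{2c\,c_1c_2\,\varrho\,(c-c_1-c_2)(E-\cos\theta)},$$
$$\omega_{\rm III}=\frac{-c^2}{A_2C_1\,c_1^2c_2^2\,[c^2-(c_1+c_2)^2]\,(E-\cos\theta)} . \tag{3.7}$$

### 3.4 Integrating the cut

In $\hat V_2$ the frozen point enters only through $-\Omega(J)$. Its residue at $D_1=D_2=0$ is the canonical form of the edge $(y_1y_2)$, which makes the residue of $\omega$ twice that of $\omega_{\rm III}$. At this pole $\theta=0$. Using $\int_E^\infty d\xi/(\xi^2-1)=w$ and $1/(E-1)=R_0+R_-$, we get
$$\mathrm{dDisc}\,\hat V_2|_-=-\frac{4w^2}{\pi^2}(R_0+R_-). \tag{3.8}$$

For $\hat U_3$ we put $c_j=im_j+0$ with $m_j\in\mathbb R$, so that $\theta$ is real. The real part of $1/(c_1c_2)$ is $\pi^2\delta(m_1)\delta(m_2)$ minus the principal value of $1/(m_1m_2)$. With $m=m_1+m_2$, this gives
$$\mathrm{dDisc}\,\hat U_3|_-=\frac2{\pi^4}\left[I_{\rm reg}-\frac{\pi^2w^2}{E-1}\right],$$
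$$I_{\rm reg}=\int\frac{d\xi_1d\xi_2dm_1dm_2}{E-\cos\theta}\left[\mathrm{Re}\frac{e^{-i\theta}}{c\varrho(c-im)}+\frac{c^2}{A_2C_1m_1m_2(c^2+m^2)}\right].$$

The two signs of $\theta$ contribute equally. For $0<\theta<\pi$ we introduce $q=\cos\theta$, $\nu>0$ and $t_1,t_2$, with the abbreviations
$$\mu=\nu+\frac1\nu,\qquad b_1=\nu-t_1,\qquad b_2=\frac1\nu-t_2,$$
$$b=b_1+b_2,\qquad b'=b_1t_2+b_2t_1,\qquad g_j=\mu-2t_j .$$
The square root $c$ is rationalized by
$$\xi_j=\frac{1-qt_j}{q-t_j},\qquad m_j=\frac{b_j\sin\theta}{q-t_j},\qquad c=\frac{b\sin^2\theta}{(q-t_1)(q-t_2)} .$$
At fixed $\xi_j$ we have $dm_1dm_2=c\,d\theta\,d\nu/(\nu\sin\theta)$. The range $\xi_j>E$ becomes $(Eq-1)/(E-q)<t_j<q$. Thus
$$I_{\rm reg}=2\int\frac{dq\,d\nu\,dt_1dt_2}{\nu\,(E-q)\,(b^2-2qbb'+b'^2)}\left[\frac{2qb-b'}{\mu-2q}+\frac{b^3}{g_1g_2b_1b_2}\right].$$
Since $g_1g_2b_1b_2=b^2-\mu bb'+b'^2$, the quadratic denominator cancels:
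$$I_{\rm reg}=2\int\frac{dq\,d\nu\,dt_1dt_2}{\nu\,(E-q)(\mu-2q)(\nu^2-1)}\left[\frac{\nu^2}{g_1b_2}-\frac1{g_2b_1}\right].$$

The $t_j$ integrals now give logarithms. We fold $\nu>1$ onto $\nu<1$ and set $q=\tanh\eta$, $\nu=\tanh\zeta$ and $\eta'=\eta-2\zeta$. In terms of
$$\Lambda(\eta)=\log\frac{\cosh(\eta-w)}{\cosh\eta},\qquad M(\eta)=\log\left|\frac{\sinh(\eta-w)}{\sinh\eta}\right|,\qquad\Delta=\Lambda(\eta')-\Lambda(\eta),$$
the result is
$$I_{\rm reg}=\int_0^\infty d\zeta\int_{-\infty}^\infty d\eta\,(e^\Delta-1)\Delta\,\Big\{\coth\zeta\,[M(\eta-\zeta)-\Lambda(\eta)]-\tanh\zeta\,[\Lambda(\eta-\zeta)-\Lambda(\eta)]\Big\}.$$

The order of integration matters here, and the one shown agrees with the principal value in $m_1,m_2$. Indeed, a cutoff at large $\zeta$ removes near $m_1=m_2=0$ a region $|l_+l_-|<\varepsilon$, where $l_\pm$ are linear forms with slopes of opposite sign. The principal value of $1/(m_1m_2)$ over that region vanishes, because $\int_{\mathbb R}\frac{dk}{k}\log|1+ak|=\frac{\pi^2}2\,\mathrm{sgn}\,a$.

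At fixed $\zeta$, the reflection $(\eta,\eta')\to(w-\eta',w-\eta)$ preserves $\Delta$. It reverses the signs of $M(\eta-\zeta)$ and $\Lambda(\eta-\zeta)$, and sends $\Lambda(\eta)$ to $-\Lambda(\eta')$. The curly bracket can therefore be replaced by $\Delta/\sinh2\zeta$. This gives $I_{\rm reg}=\frac12K\sinh w$, with
$$K=\int_{\eta>\eta'}\frac{\Delta^2\,d\eta\,d\eta'}{\cosh\eta'\cosh(\eta-w)}>0 . \tag{3.9}$$
Since $\sinh w=R_+$ in our units,
$$\mathrm{dDisc}\,\hat U_3|_-=-\frac{2w^2}{\pi^2}(R_0+R_-)+\frac{K}{\pi^4}R_+ . \tag{3.10}$$

To evaluate $K$, let $K_0$ and $K_1$ be the integral (3.9) with $\Delta^2$ replaced by $1$ and by $\Delta$. Let $K_2=\int_{\eta>\eta'}\Delta/(\cosh\eta\cosh\eta')$. We differentiate in $w$ at fixed arguments of the two denominators. We then use the reflection and the identity
$$\frac{\sinh w\tanh\eta}{\cosh(\eta-w)}=\frac{\cosh w}{\cosh(\eta-w)}-\frac1{\cosh\eta}.$$
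With $\partial=\sinh w\,\partial_w$, we find
$$\partial K_0=2w,\qquad \partial K_1=2K_0\cosh w-\pi^2,$$
$$\partial K_2=2K_0-\pi^2,\qquad \partial K=4(K_1\cosh w-K_2). \tag{3.11}$$
At $w=0$, $K_0=\pi^2/2$ and the others vanish. The first equation gives $K_0=\pi^2/2+g$, with $g=4\sum_{n\text{ odd}}e^{-nv}/n^2$. Integrating the rest term by term,
$$K=2\pi^2\left[\mathrm{Li}_2(e^{-2v})+\log^2(1-e^{-2v})\right]+32\sum_{\substack{m\ge l\ge n\ge1\\ \text{odd}}}\frac{\epsilon_{ml}\epsilon_{ln}-\delta_{mn}}{m\,l\,n^2}\,e^{-mv}, \tag{3.12}$$
where $\epsilon_{ml}=2-\delta_{ml}$.

### 3.5 Integrated results

We will need four more functions of $v$. Primes on them denote $d/dv$.
$$\begin{aligned}
Q&=\frac12+\frac4{\pi^2}\int_0^v(v-v')\Big(\frac13+\frac{2\ell^2}{\pi^2}\Big)dv',\\
Y&=\frac2{45}+\frac{v^2-\mathrm{Li}_2(e^{-2v})}{3\pi^2}+\frac{v^4+3\,\mathrm{Li}_4(e^{-2v})}{3\pi^4},\\
P&=\Big(r+\frac12\Big)p-2\ell Q'+2Y+\frac4{\pi^4}\int_0^v(2\ell^3+3\zeta_3)\,dv',\\
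f&=\frac{z}{2\pi^6}\int_0^\infty\frac{dy}{y}\,\frac{\log(y/z)}{y-z}\,K\big|_{z=y}.
\end{aligned}\tag{3.13}$$
The last definition is a case of the formula
$$\phi(z)=\frac{z}{2\pi^2}\int_0^\infty\frac{dy}{y}\,\frac{\log(y/z)}{y-z}\,\mathrm{dDisc}\,\phi(y). \tag{3.14}$$
It holds for parity-even $\phi$ that vanish at $z=0$ and grow at most logarithmically. To check it, note that both sides agree on $z^\kappa$ for $0<\kappa<1$.

Appendix A shows that $Q$ and $f$ are parity even, while $p$, $Y$ and $P$ are parity odd. It also gives their limits as $z\to0$ and the double discontinuities
$$p\mapsto2,\qquad Q\mapsto\frac{4v^2}{\pi^2},\qquad Y\mapsto\frac{2v^2}{\pi^2},\qquad P\mapsto\frac13+\frac{4(v^2+\ell^2)}{\pi^2},\qquad f\mapsto\frac K{\pi^4}. \tag{3.15}$$
The barred rules hold for $\bar Q$, and for $\bar p$ and $\bar P$ when they multiply $R_-$.

Let $U_{jm}$ and $V_{jm}$ be the coefficients of $\gamma_b^j\gamma_w^m$. For $j+m>0$, equation (3.1) states that
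$$U_{jm}=V_{jm}+\bar V_{mj}=\bar U_{mj}.$$
We now expand (3.2) and (3.3) order by order.

**Four loops.** The coefficient $U_{11}=2\hat U_2^o-R_0$ gives $\hat U_2^o=u_3/2$. The conditions (3.4) and (3.5) then fix
$$\hat U_2^e=\tfrac12\left[(r+1)R_++R_-\right].$$
Hence $U_{03}=R_+/6$ and $U_{12}=2\hat U_2^e-R_+/2=(r+\frac12)R_++R_-$. Adding their barred images gives exactly the $u_4$ of (2.2). This checks the method, including the constant term fixed by (3.4).

**Five loops.** We have $V_{21}=\hat V_2^e-R_-$ and $V_{12}=R_-/2$. The relation $\bar U_{12}=V_{21}+\bar V_{12}$ gives
$$\hat V_2^e=\left(\bar r+\tfrac32\right)R_-+\tfrac12R_+ .$$
By (3.8), the odd part has
$$\mathrm{dDisc}\,\hat V_2^o=R_-\Big[\frac73+\frac{4(w^2+\bar\ell^2)}{\pi^2}\Big]+\frac{4w^2}{\pi^2}R_0 .$$
By (3.4), its pole at $S=0$ is $R_0/2$. The unique solution is
$$\hat V_2^o=R_0\bar Q+R_-(\bar P+\bar p). \tag{3.16}$$
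The five-loop coefficients are
$$U_{04}=\frac{R_0}{24},\qquad U_{13}=\frac23u_3-\frac{R_0}6,\qquad U_{22}=\hat V_2^o-\frac12\bar pR_-+(S\leftrightarrow T).$$
Their sum, with $U_{40}$ and $U_{31}$ included, is
$$u_5=R_0\left(\tfrac{13}{24}+Q\right)+R_+\left(P+\tfrac{11}6p\right)+(S\leftrightarrow T). \tag{3.17}$$

**Six loops.** From (3.3) we also have
$$U_{21}=\tfrac12R_+-4\hat U_2^e+U_3'(0),\qquad U_{22}=\tfrac14R_0-\tfrac32u_3+2\hat U_3^o .$$
Comparing with the values just found,
$$U_3'(0)=\left(2r+\tfrac52\right)R_++\left(\bar r+\tfrac52\right)R_-,$$
$$\hat U_3^o=\tfrac12R_0\left(Q+\tfrac58\right)+\tfrac12R_+(P+2p)+(S\leftrightarrow T).$$
We add (3.10) to the double discontinuity of $\hat U_3^o$. The terms in $w^2$ cancel, leaving
$$\mathrm{dDisc}\,\hat U_3^e=R_+\Big[\frac{13}6+\frac{2(v^2+\ell^2)}{\pi^2}+\frac K{\pi^4}\Big]+R_-\Big[\frac{13}6+\frac{2\bar\ell^2}{\pi^2}\Big]+\frac{2v^2}{\pi^2}R_0 .$$
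By (3.4), $\hat U_3^e$ has the same singularity at $S=0$ as $\hat U_3^o$, namely
$$R_+\Big[\frac{v^4+4\zeta_3v}{\pi^4}+\frac{19v^2}{6\pi^2}+\frac{251}{120}\Big].$$
These two conditions give
$$\hat U_3^e=R_+\Big[\frac Q2+f+\frac{\ell^4+6\zeta_3\ell}{3\pi^4}+\frac{5\ell^2}{2\pi^2}+\frac{641}{360}\Big]+R_-\Big[\frac{19}{12}+\frac{\bar\ell^2}{\pi^2}\Big]+R_0Y . \tag{3.18}$$
Finally, $u_6$ is the sum of
$$U_{05}+U_{14}+U_{23}=\tfrac1{20}R_+-2\hat U_2^e+\tfrac16U_3'(0)+2\hat U_3^e \tag{3.19}$$
and its barred image. It equals $R_+\Phi+R_-\bar\Phi$, where
$$\Phi=Q+2f+2\sqrt{1+z}\;Y+\frac{2\ell^4}{3\pi^4}+\frac{6\ell^2}{\pi^2}+\frac{4\zeta_3\ell}{\pi^4}+\frac{95}{18}. \tag{3.20}$$

In the normalization (2.1), the complete five- and six-loop results are
$$\boxed{\;\mathcal G_4(z)=-\frac{2\pi^4}5\left[\frac{13}{24}+Q+\frac{P+\frac{11}6p}{\sqrt{1+z}}\right]+\Big(z\to\frac1z\Big)\;} \tag{3.21}$$
$$\boxed{\;\mathcal F_5(z)=-\frac{\pi^4}{12}\left[z^{-1/4}\,\Phi(z)+z^{1/4}\,\Phi(1/z)\right]\;} \tag{3.22}$$
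while $\mathcal F_4=\mathcal G_5=0$ by parity.

## 4 Properties of the $L=5$ and $L=6$ results

### 4.1 Leading singularities and transcendental weight

Only the prefactors $R_0$ and $R_\pm$ occur in $u_5$ and $u_6$. In the frame $x_5\to\infty$ they become $\sqrt{st(s+t)}$, $s\sqrt t$ and $t\sqrt s$. The set found in [9] therefore persists through six loops. There is one difference: $R_0$ cancels from the total at $L=4$, but it survives at $L=6$ with coefficient $2(Y+\bar Y)$.

The functions $\pi^4Q$, $\pi^4Y$, $\pi^4P$ and $\pi^4f$ are iterated integrals of weight four in $dv$, $dw$ and $d\ell$. For $f$ this is shown in Appendix A. Thus $\mathcal G_4$ and $\mathcal F_5$ have uniform weight four, as conjectured in [9].

### 4.2 Sign patterns

The alternating pattern proposed in [9] requires both functions to be negative for $z>0$. We can prove this directly.

For $\mathcal G_4$, consider the parity-even function $\bar Q+\bar P\tanh w$. It equals $1/2$ at $z=0$, and its double discontinuity is positive by (3.15). The kernel in (3.14) is positive, so the function is positive. Hence so is its barred image $Q+P/\sqrt{1+z}$. Since also $p>0$, we get $\mathcal G_4<0$.

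For $\mathcal F_5$, we have $Q>0$ by definition and $f>0$ by (3.9). The series $\mathrm{Li}_2(e^{-2v})/3\pi^2-\mathrm{Li}_4(e^{-2v})/\pi^4$ has positive coefficients and equals $2/45$ at $v=0$, so $Y>0$. The polynomial in $\ell$ in (3.20) is positive as well. Hence $\mathcal F_5<0$.

## 5 Cusp anomalous dimension

According to [7,8], $\Gamma^{(L)}_{\rm cusp}=I_{\mathcal F}[\mathcal F_{L-1}]$. The linear functional $I_{\mathcal F}$ is given by
$$I_{\mathcal F}[z^\kappa]=-\frac{2\sqrt\pi}{\Gamma(\frac34+\kappa)\Gamma(\frac34-\kappa)} .$$
It is invariant under $z\to1/z$. Writing $\langle\phi\rangle=-\frac12I_{\mathcal F}[z^{-1/4}\phi]$, we have $\Gamma^{(5)}_{\rm cusp}=0$ and $\Gamma^{(6)}_{\rm cusp}=\frac{\pi^4}3\langle\Phi\rangle$.

Powers of $\ell$ are generated by
$$\langle e^{\kappa\ell}\rangle=\frac{\Gamma(1+\kappa)\cos(\pi\kappa/2)}{\Gamma(1+\kappa/2)^2},$$
which gives
$$\langle1\rangle=1,\qquad\langle\ell\rangle=0,\qquad\langle\ell^2\rangle=-\frac{\pi^2}6,\qquad\langle\ell^4\rangle=\frac{\pi^4}{60}.$$

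For the other terms we apply the functional to (3.14). The Mellin transform of $\log(y/z)/(y-z)$ is $\pi^2/\sin^2\pi\kappa$. Moreover,
$$\langle z^{1-\kappa}\rangle=\frac{\sin\pi\kappa}{\pi}\int_0^1\frac{t^{-\kappa}\,dt}{\sqrt{1-t}} .$$
Combining the two,
$$\left\langle\frac{z\log(y/z)}{y-z}\right\rangle=\int_0^1\frac{dt}{(y+t)\sqrt{1-t}}=\frac{2v(y)}{\sqrt{1+y}} .$$
Any function that satisfies (3.14) therefore has
$$\langle\phi\rangle=\frac2{\pi^2}\int_0^\infty dv\;v\;\mathrm{dDisc}\,\phi . \tag{5.1}$$

We apply (5.1) to $Q-Q_\infty(\ell)$ and $Y\coth v-Y_\infty(\ell)$, where the subtracted polynomials are listed in (A.1). The integrals needed are
$$\int_0^\infty v(v^2-\ell^2)\,dv=\frac{\pi^4}{240},\qquad\int_0^\infty v^3(\coth v-1)\,dv=\frac{\pi^4}{120}.$$
They give
$$\langle Q\rangle=\frac{13}{30}+\frac1{30}=\frac7{15},\qquad\langle\sqrt{1+z}\,Y\rangle=-\frac1{180}+\frac1{20}=\frac2{45}.$$

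For $f$ we integrate (3.12) term by term, using the Euler sum of Appendix B:
$$\int_0^\infty vK\,dv=2\pi^2\Big(\frac{\zeta_4}4+\frac{\zeta_4}8\Big)+32\Big(\frac{7\pi^6}{5760}-\frac{\pi^6}{960}\Big)=\frac{\pi^6}{72}.$$
Thus $\langle f\rangle=1/36$. Collecting the terms of (3.20),
$$\langle\Phi\rangle=\frac7{15}+\frac1{18}+\frac4{45}+\frac1{90}-1+\frac{95}{18}=\frac{49}{10},$$
and so
$$\boxed{\;\Gamma^{(6)}_{\rm cusp}=\frac{49\pi^4}{30}\;} \tag{5.2}$$

Integrability predicts $\Gamma_{\rm cusp}=h^2-\frac{\pi^2}3h^4+\frac{11\pi^4}{45}h^6+\dots$ [13]. Given this relation, (1.1) is equivalent to
$$h(\lambda)=\lambda-\frac{\pi^2}3\lambda^3+\frac{5\pi^4}{12}\lambda^5+\dots$$
This is the expansion of the function conjectured in [14]. To our knowledge, its third coefficient had not previously been obtained from a loop calculation.

## 6 Conclusion

We have extended the four-point integrated negative geometries of ABJM from four to six loops. The new functions have the leading singularities, weight and signs anticipated in [9]. Their cusp anomalous dimension agrees with the integrability prediction built on the interpolating function of [14].

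The structure (3.2) holds at every order. The same counting shows that $\hat V_k$ gives access to $L=2k+1$, and $\hat U_{k+1}$ to $L=2k+2$. Seven and eight loops thus require the analogue of (3.6) with three integrated points. It would be interesting to find a closed equation for these double discontinuities, since it would determine $\Gamma_{\rm cusp}$ at finite coupling from the geometry alone.

## A Properties of the special functions

**Parity.** Near $z=-1$, the reflection $v\to\pm i\pi-v$ reverses $E$ and preserves $\ell$. A function is odd if its derivative is even and it vanishes at $v=\pm i\pi/2$.

For $v=i\theta$ we have $\ell=\log(2\sin\theta)+i\pi/2$. The first three moments of $\log(2\sin\theta)$ on $(0,\pi/2)$ are $0$, $\pi^2/12$ and $-3\zeta_3/2$. Hence $p$, $Q'$ and the integral in the definition of $P$ all vanish at $v=\pm i\pi/2$, and are odd. The function $Y$ also vanishes there, and
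$$Y=\frac2{\pi^2}\int_0^v(v-v')\,p\,dv'-\frac{2\zeta_3v}{\pi^4}+\frac{1-p}6$$
shows that $Y''$ is odd. So $Y$ and $P$ are odd, and $Q$ is even.

**Limits.** Inserting $\ell=v+\log(1-e^{-2v})$ in (3.13) gives the polynomials that describe $z\to0$:
$$\begin{aligned}
p_\infty&=\frac23+\frac{2v^2}{\pi^2}, & Q_\infty&=\frac8{15}+\frac{2v^2}{3\pi^2}+\frac{2v^4+12\zeta_3v}{3\pi^4},\\
Y_\infty&=\frac2{45}+\frac{v^2}{3\pi^2}+\frac{v^4}{3\pi^4},\qquad & P_\infty&=\frac{17}{30}+\frac{5v^2}{3\pi^2}+\frac{4v^4+12\zeta_3v}{3\pi^4}.
\end{aligned}\tag{A.1}$$
The integral in $P$ tends to $(2v^4+12\zeta_3v)/\pi^4-3/10$. In terms of the Nielsen polylogarithm $S_{2,2}$,
$$Q=Q_\infty+\frac4{\pi^4}\left[S_{2,2}(e^{-2v})-\mathrm{Li}_4(e^{-2v})-v\,\mathrm{Li}_3(e^{-2v})\right].$$

**Monodromy.** Around $z=0$, unbarred functions transform by $v\to v\mp i\pi$. Barred functions transform by $w\to-w$ and $\bar\ell\to\bar\ell\pm i\pi$, while $R_-\to-R_-$. The rules (3.15) for $p$, $Q$ and $Y$ follow from the formulas above. The four terms of $P$ contribute
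$$2r+2p-3+\frac{16\ell v}{\pi^2},\qquad-\frac{16\ell v}{\pi^2}-8(p-1),\qquad\frac{4v^2}{\pi^2},\qquad6(p-1),$$
and those of $R_-\bar P$ contribute $R_-$ times the barred expressions. Their sum is the value in (3.15).

**The function $f$.** Let $\psi=(g-v^2+\ell^2)/2$. It has $\mathrm{dDisc}\,\psi=g$. It is even, because $(g-v^2)'=-2(v+w)$ is odd. Define
$$f_1=2\int_v^\infty\psi\coth v'\,dv'+\frac{v^3-\ell^3}3+\frac{\pi^2(2v-\ell)}6-\frac{\mathrm{Li}_3(e^{-2v})+\zeta_3}2,$$
$$f_2=2\int_v^\infty\psi\,dv'+\frac{\pi^2v}6-\frac{\zeta_3}2 .$$
Then $f_1$ is even. The function $f_2$ is odd, because $2\int_{i\pi/2}^\infty\psi\,dv=\zeta_3/2-i\pi^3/12$. By (3.11), their double discontinuities are $K_1$ and $K_2$. The uniqueness argument of Section 3.2 gives
$$\pi^4f=4\int_v^\infty(f_1\coth v'-f_2)\,dv',$$
which has weight four.

## B An Euler sum

We show that
$$\Sigma\equiv\sum_{\substack{m\ge l\ge n\ge1\\ \text{odd}}}\frac{\epsilon_{ml}\epsilon_{ln}}{m^3\,l\,n^2}=\frac{7\pi^6}{5760},$$
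using the contour method of [20]. Let
$$H(u)=\pi^2-\frac1{u^2}-2\sum_{k\ge1}\frac1{(u+k)^2}.$$
It satisfies $H(u)+H(-u)=-2\pi^2\cot^2\pi u$. The sums over $n$ and $m$ equal $H(l/2)/4$ and $H'(l/2)/16$. On the half-integers $H$ is odd and $H'$ is even, so
$$\Sigma=\frac1{128}\sum_{u\in\mathbb Z+\frac12}\frac{HH'}{2u}=\frac1{128}\sum_{k\ge0}\operatorname*{Res}_{u=-k}\frac{\pi\tan(\pi u)\,HH'}{2u}.$$
The second equality follows by integrating over circles of radius $N+\frac14$ with $N\to\infty$.

The residue at $u=0$ is $4\pi^6/45$. For $k\ge1$ the reflection formula gives the residue
$$2\pi^2\left[\frac{H(k)}{k^2}-\frac{H'(k)}{2k}\right]+\frac{4\pi^2}{k^4}-\frac{4\pi^4}{3k^2}.$$
Now $\sum_kH(k)/k^2=\pi^2\zeta_2-\zeta_2^2$, and $\sum_kH'(k)/2k=\zeta_4+2\zeta(3,1)=\frac32\zeta_4$. These residues therefore add up to $\pi^6/15$, and
$$\Sigma=\frac1{128}\left(\frac4{45}+\frac1{15}\right)\pi^6=\frac{7\pi^6}{5760}.$$
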